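\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Pgr}{\operatorname{Perf}^{\mathrm{gr}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sym}{\operatorname{Sym}}
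\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lra}{\longrightarrow}

\title{Failure of the lattice property for proper dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc's lattice conjecture predicts that topological $K$-theory is a lattice in the periodic cyclic homology of every smooth and proper complex dg category. We show that neither hypothesis can be dropped, even when both invariants have finite rank. We construct a finite-dimensional dg algebra whose complexified Chern character is neither injective nor surjective, and a dg algebra of finite type with the topological $K$-theory of a point and zero periodic cyclic homology. We also show that no other invariant can replace topological $K$-theory: on either class of dg algebras, periodic cyclic homology has no functorial rational or real structure.
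\end{abstract}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex algebraic variety. By Grothendieck's comparison theorem, the algebraic de Rham cohomology of $X$ is the complexification of its singular cohomology. For a dg category $\mathcal C$ over $\C$, the part of de Rham cohomology is played by the periodic cyclic homology $\HP_*(\mathcal C)$. The noncommutative Hodge theory of Katzarkov, Kontsevich and Pantev \cite{KKP} calls for a natural rational structure on it. Blanc \cite{Bla} constructed a candidate, the topological $K$-theory $\Kt(\mathcal C)$, together with a Chern character
\[
\ch_\C\colon \Kt_*(\mathcal C)\otimes_\Z\C\lra \HP_*(\mathcal C).
\]
We say that $\mathcal C$ has the \emph{lattice property} if $\ch_\C$ is an isomorphism. The \emph{lattice conjecture} \cite[Conjecture 4.25]{Bla} asserts this property for all smooth and proper $\mathcal C$.

The known cases reach far beyond these hypotheses. The lattice property holds for perfect complexes on any separated scheme of finite type \cite{Bla} and on many quotient stacks \cite{HLP,ES}. Konovalov \cite{Kon} proved it for every proper dg algebra with no cohomology in positive degrees, smooth or not. A longer list is given in \cite[Section 5]{BS}. Comparison theorems of this kind also underlie the computation by Brown and Dyckerhoff \cite{BD}, which identifies $\Kt$ of the graded singularity category of a quasihomogeneous polynomial of degree $d$ with the relative $\mu_d$-equivariant $K$-theory of its Milnor fiber. The singularity need not be isolated there.

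It is therefore natural to ask whether one of the two hypotheses already suffices, at least when the invariants have finite rank. If not, one may still hope that some other construction supplies the rational structure. We answer both questions in the negative. Sections \ref{sec:dg}--\ref{sec:models} contain the tools, and Sections \ref{sec:lattice} and \ref{sec:rational} contain the examples.

\medskip
{\bf Results.} Our first theorem (Theorem \ref{thm:proper} below) shows that Konovalov's theorem fails as soon as cohomology in degree $1$ is allowed.

\begin{thm}\label{intro:proper}
There is a finite-dimensional dg algebra $T$, with cohomology in degrees $0$ and $1$ only, such that
\[
\Kt_0(T)\cong\Z^3,\qquad \HP_0(T)\cong\C^3,\qquad \Kt_1(T)=\HP_1(T)=0,
\]
and $\ch_\C$ has rank $2$. In particular, $\ch_\C$ is neither injective nor surjective.
\end{thm}

The dg algebra $T$ is the derived endomorphism algebra of a module over a finite-dimensional algebra of global dimension at most two. It is also the derived endomorphism algebra of a perfect complex on a smooth projective variety. The kernel of $\ch_\C$ is spanned by an algebraic class, so Betti and de Rham homological equivalence differ on $K_0(T)$.

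On the smooth side, the two invariants can be separated completely (Theorem \ref{thm:D} and Corollary \ref{cor:B} below). Recall that dg algebras of finite type are smooth.

\begin{thm}\label{intro:smooth}
There is a finitely presented algebra $D$ with $\HH_*(D)=0$ for which the unit $\C\to D$ induces equivalences on algebraic and on topological $K$-theory. Consequently, there is a connective dg algebra $B$ of finite type with
\[
\Kt(B)\simeq\Kt(\C)\qquad\text{and}\qquad \HP_*(B)=0.
\]
\end{thm}

An automorphism that preserves a rational structure has rational trace. Our last theorem (Theorem \ref{thm:trace} below) shows that these failures cannot be repaired by changing the definition of $\Kt$.

\begin{thm}\label{intro:trace}
Let $\zeta$ be a primitive $d^{\,\mathrm{th}}$ root of unity, where $d\ge2$. There are a dg algebra $B_\zeta$ of finite type and a finite-dimensional dg algebra $T_\zeta$, each with finite-dimensional periodic cyclic homology and an automorphism $\theta$ of order $d$, such that
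\[
\operatorname{tr}(\theta\mid\HP_0(B_\zeta))=\zeta,\qquad \operatorname{tr}(\theta\mid\HP_0(T_\zeta))=2+\zeta .
\]
\end{thm}

\begin{cor}
Consider either the proper dg algebras or the dg algebras of finite type, and among them only those with finite-dimensional periodic cyclic homology. Let $F\subseteq\C$ be a subfield. If $\HP_0$ of each of them has an $F$-structure invariant under automorphisms, then $F$ contains all roots of unity. In particular, there is no functorial rational or real structure.
\end{cor}

None of our examples is both smooth and proper, and we do not settle the lattice conjecture itself. The theorems show that a proof of it, and indeed any functorial construction of a rational structure, has to use both hypotheses.

The starting point is the familiar fact that $\HP$ does not commute with filtered colimits. The Hochschild homology of the $n$th Weyl algebra lies in degree $2n$ \cite{Sri}, so it disappears as $n\to\infty$, while the $K$-theory remains that of $\C$ \cite{Qui}. Our contribution is to capture such a limit in a finite presentation while keeping exact control of the invariants. For Theorem \ref{intro:trace}, we make the limit affect exactly one twisted sector of a $\mu_d$-action.

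Several ingredients are borrowed. The finite presentation of $D$ rests on the mechanism of Bryant and Groves for Lie algebras \cite{BG}. The passage from finitely presented to finite-dimensional algebras is a form of the construction of Neeman, Ranicki and Schofield \cite{NRS}; for a general dg version, see Efimov \cite{Efi}. The theorem of the heart is used for d\'evissage much as in \cite{BL}. Section \ref{sec:rational} uses an algebraic Toeplitz extension, in the tradition of Pimsner--Voiculescu and Cuntz.

\section{Differential graded categories}\label{sec:dg}

\subsection{Preliminaries}

We work over $\C$. Algebras are unital unless they occur as ideals, and dg algebras are graded cohomologically. A dg algebra $A$ is \emph{connective} if $H^i(A)=0$ for $i>0$. It is \emph{proper} if $H^*(A)$ is finite-dimensional, and \emph{smooth} if it is perfect as a bimodule.

A \emph{finite cell} dg algebra is obtained from $\C$ by freely adjoining finitely many generators, the differential of each involving only earlier ones. Homotopy retracts of these are of \emph{finite type}. Finite type implies smooth, and smooth and proper together imply finite type \cite{TV}.

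A sequence $\mathcal C'\to\mathcal C\to\mathcal C''$ of idempotent complete pretriangulated dg categories is a \emph{localization sequence} if $\mathcal C'$ is a thick subcategory of $\mathcal C$ and $\mathcal C''$ is the idempotent completion of the dg quotient.

\subsection{Topological $K$-theory}

We write $K$ for nonconnective algebraic $K$-theory. The following published results are all that we need to know about $\Kt$.

\begin{thm}\label{thm:facts}
\leavevmode
\begin{enumerate}
\item The functors $K$, $\Kt$ and $\HP$ are Morita invariant and take localization sequences to exact triangles. There are natural transformations $K\to\Kt\to\HP$, and $\C$ has the lattice property \textup{(\cite[Theorem 1.1]{Bla}, \cite{Kel})}.
\item For a smooth commutative algebra $S$, the spectrum $\Kt(S)$ is the topological $K$-theory of the space of complex points of $\operatorname{Spec}S$, and $K(S)\to\Kt(S)$ is the usual map \textup{\cite{Bla}}.
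\item If $A\to A'$ induces an equivalence $K(A\otimes S)\to K(A'\otimes S)$ for every smooth commutative algebra $S$, then it induces an equivalence on $\Kt$ \textup{\cite[Theorem 3.18]{Bla}}.
\item If $B$ is a connective dg algebra, then $B\to H^0(B)$ induces equivalences on $\HP$ \textup{\cite{Goo}} and on $\Kt$ \textup{\cite{Kon}}.
\end{enumerate}
\end{thm}

\subsection{Mixed complexes}\label{sec:mixed}

A mixed complex is a dg module over $\C[\epsilon]/(\epsilon^2)$, with $\epsilon$ in homological degree $1$. We write $C(A)$ for the Hochschild mixed complex of an algebra $A$. The functor $\HP$ is exact on the derived category of mixed complexes. In particular, $\HH_*(A)=0$ implies $\HP_*(A)=0$.

Call a mixed complex \emph{free} if it is quasi-isomorphic to $\C[\epsilon]/(\epsilon^2)\otimes Z$ for a complex $Z$. Free mixed complexes have zero $\HP$. They are closed under direct sums and under tensor products with arbitrary mixed complexes.

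We use the following standard facts about ordinary algebras; see \cite{Lod}, and \cite{GJ} for crossed products.
\begin{enumerate}
\item[(M1)] The functor $C$ commutes with filtered colimits. In the derived category, $C(A\otimes A')\simeq C(A)\otimes C(A')$ naturally.
\item[(M2)] If $A$ is $\Z$-graded, Connes' periodicity operator vanishes on the part of $\HC_*(A)$ of nonzero weight \cite{Goo}. Hence the part of $C(A)$ of nonzero weight has zero $\HP$.
\item[(M3)] Let $t$ be an automorphism of $A$, and grade $A\rtimes\Z$ by powers of $t$. The weight zero part of $C(A\rtimes\Z)$ is naturally the cone of $1-t$ on $C(A)$. By (M2), $\HP(A\rtimes\Z)$ is therefore the cone of $1-t$ on $\HP(A)$.
\item[(M4)] An extension of algebras gives a natural six-term exact sequence in $\HP$ \cite{CQ}. Moreover $\HP(M_\infty(A))\simeq\HP(A)$, where $M_\infty$ denotes matrices with finitely many nonzero entries.
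\end{enumerate}

Let a finite abelian group $\Gamma$ act on $A$. Then $C(A\rtimes\Gamma)$ is graded by $\Gamma$, and we call its component of degree $\gamma$ the \emph{$\gamma$-sector}. Its homology is $H_*(A,A\gamma)^\Gamma$, and $\gamma$ itself acts trivially on $H_*(A,A\gamma)$ \cite{GJ}. We denote the periodic homology of the $\gamma$-sector by $\HP^\gamma(A)$.

Let $C(A,\gamma)$ be the $\gamma$-sector of $C(A\rtimes\langle\gamma\rangle)$. Its homology is $H_*(A,A\gamma)$. Comparing homology groups, we obtain:
\begin{enumerate}
\item[(M5)] The map from $C(A,\gamma)^\Gamma$ to the $\gamma$-sector of $C(A\rtimes\Gamma)$ is a quasi-isomorphism. The diagonal of $\langle\gamma\rangle$ and (M1) induce $C(A\otimes A',\gamma)\simeq C(A,\gamma)\otimes C(A',\gamma)$.
\end{enumerate}

\begin{lem}[Block \cite{Blo}]\label{lem:block}
Let $F_0\subseteq F_1\subseteq\cdots$ be an exhaustive multiplicative filtration of an algebra $A$, with $1\in F_0$. If $\HH_n(\gr A)=0$ for all $n>N$, then $\HP(F_0)\to\HP(A)$ is an equivalence.
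\end{lem}

\begin{proof}
The mixed complex $C(A)/C(F_0)$ has an exhaustive increasing filtration whose quotients are the parts of $C(\gr A)$ of positive weight. By (M2), the group $\HC_n$ of each of these is a quotient of its $\HH_n$, so it vanishes for $n>N$. The same then holds for $C(A)/C(F_0)$, which therefore has zero $\HP$.
\end{proof}

\section{A theorem of Quillen}\label{sec:quillen}

Quillen \cite[\S6, Theorem 7]{Qui} computed the $K$-theory of a filtered ring whose associated graded ring is noetherian and regular. We need a case in which that ring is only coherent. The filtered ring may then fail to be coherent, so we work with perfect complexes.

\begin{prop}\label{prop:quillen}
Let $D$ be an algebra with an exhaustive multiplicative filtration $\C=F_0\subseteq F_1\subseteq\cdots$. Suppose that $\gr D$ is a polynomial ring on a possibly infinite set of variables of degree one. Then $K(S)\to K(D\otimes S)$ is an equivalence for every smooth commutative algebra $S$.
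\end{prop}

\begin{proof}
Let $\widetilde D=\bigoplus_n(F_n\otimes S)\tau^n$ be the Rees ring. The element $\tau$ is a central non-zero-divisor of degree one, and $G=\widetilde D/(\tau)$ is a polynomial ring over $S$. For a graded ring, let $\Pgr$ be the thick subcategory of the derived category of graded modules generated by the twists of the ring. Inverting $\tau$ gives a localization sequence
\begin{equation}\label{eq:rees}
\mathcal T\lra\Pgr(\widetilde D)\lra\Perf(D\otimes S),
\end{equation}
where $\mathcal T$ is generated by the modules $G(i)$, $i\in\Z$.

We claim that restriction of scalars $\Pgr(G)\to\mathcal T$ is an isomorphism on $K_n$ for $n\ge0$. Let $\mathcal B$ be the category of finitely presented graded $G$-modules. Each of these is extended from a polynomial subring over $S$ in finitely many variables, and $G$ is flat over such a subring. Hence $G$ is graded coherent, and every object of $\mathcal B$ is perfect. So $\Pgr(G)$ has a bounded $t$-structure with heart $\mathcal B$.

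The ideal $(\tau)$ is principal, so the objects of $\mathcal B$ are also coherent as graded $\widetilde D$-modules. Over any ring, coherent modules are closed under kernels, cokernels and extensions. Thus the coherent graded $\widetilde D$-modules killed by a power of $\tau$ form an abelian category $\mathcal A$. The $\tau$-adic filtration of an object of $\mathcal A$ is finite and has quotients in $\mathcal B$. It follows that $\mathcal T$ consists exactly of the complexes with bounded cohomology in $\mathcal A$, so it has a bounded $t$-structure with heart $\mathcal A$.

By Barwick's theorem of the heart \cite{Bar}, the connective $K$-theory of a stable category with a bounded $t$-structure is that of its heart. By d\'evissage \cite[\S5]{Qui}, the inclusion $\mathcal B\subseteq\mathcal A$ is an equivalence on connective $K$-theory. This proves the claim.

The twists $G(i)$ and $\widetilde D(i)$ give semiorthogonal decompositions of $\Pgr(G)$ and $\Pgr(\widetilde D)$ into copies of $\Perf(S)$. So $K_n$ of either category is $K_n(S)[q^{\pm1}]$, where $q$ is the twist by $-1$. The exact sequence $0\to\widetilde D(-1)\to\widetilde D\to G\to0$ shows that, for $n\ge0$, the first functor in \eqref{eq:rees} induces multiplication by $1-q$. This map is injective with cokernel $K_n(S)$. Hence $K_n(S)\to K_n(D\otimes S)$ is an isomorphism for $n\ge1$.

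Finally, Bass' fundamental theorem makes $K_{n-1}(E)$ a natural retract of $K_n(E[z^{\pm1}])$ for any ring $E$. Since $S[z^{\pm1}]$ is again smooth, descending induction gives the result for all $n$.
\end{proof}

\section{Models of finitely presented algebras}\label{sec:models}

In this section we attach to a finitely presented algebra one dg algebra of finite type and one of finite dimension; compare \cite{NRS,Efi}.

\begin{prop}\label{prop:models}
Let $E$ be a nonzero finitely presented algebra. There exist
\begin{itemize}
\item a connective finite cell dg algebra $B(E)$ with $H^0(B(E))=E$,
\item a finite-dimensional algebra $\Lambda$ of global dimension at most $2$, whose indecomposable projective modules $P_0,P_1,P_2$ form a full exceptional collection, and
\item a finite-dimensional dg algebra $T(E)\simeq\RHom_\Lambda(L,L)$, where $L$ is a finite-dimensional $\Lambda$-module of projective dimension at most $1$,
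\end{itemize}
and a localization sequence
\[
\Perf(T(E))\lra\Perf(\Lambda)\lra\Perf(B(E))
\]
in which each $P_i$ maps to the free module of rank one. Given an automorphism $\theta$ of $E$ of finite order, these data can be chosen $\theta$-equivariantly, with $\theta$ fixing each $P_i$.
\end{prop}

\begin{proof}
Choose a finite presentation whose relators have degree at most $\ell$, with $\ell\ge1$. If $\theta$ is given, take the generators to be eigenvectors. Let $X\subseteq E$ be the span of the words of length at most $\ell$, and let $N$ be the kernel of the multiplication map $X\otimes X\to E$. Write $[a]$ for an element $a\in X$ viewed in the tensor algebra $\C\langle X\rangle$. Then
\begin{equation}\label{eq:quadratic}
E\cong\C\langle X\rangle/([1]-1,\ N).
\end{equation}
Indeed, in the right-hand side $[w][x]=[wx]$ whenever $x$ is a generator and the word $wx$ has length at most $\ell$. So the elements $[x]$ generate that algebra and satisfy the relators of $E$.

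Let $\mathcal L$ be the linear category with objects $0,1,2$, scalar endomorphisms, and
\[
\Hom(0,1)=\Hom(1,2)=X,\qquad\Hom(0,2)=X\cdot X\subseteq E .
\]
There are no other morphisms, and composition is multiplication in $E$. Let $\Lambda$ be the corresponding triangular algebra, with projective modules $P_i=\Hom(-,i)$. These form a full exceptional collection, and $\Lambda$ has global dimension at most $2$.

The element $1\in X$ defines morphisms $\sigma_1\colon0\to1$ and $\sigma_2\colon1\to2$. The induced maps $P_0\to P_1$ and $P_1\to P_2$ are injective. Put $L=\coker\sigma_1\oplus\coker\sigma_2$, and let $T(E)$ be the endomorphism dg algebra of its resolution $P_0\oplus P_1\to P_1\oplus P_2$. Then $\Perf(T(E))$ is the thick subcategory generated by the cones of $\sigma_1$ and $\sigma_2$.

To identify the quotient, replace $\Hom(0,2)$ by the complex $N\to X\otimes X$ in degrees $-1$ and $0$. This gives a dg category $\widetilde{\mathcal L}$ quasi-equivalent to $\mathcal L$. Let $\mathcal I\subseteq\widetilde{\mathcal L}$ be the free linear category on $\sigma_1$ and $\sigma_2$. Then $\widetilde{\mathcal L}$ is obtained from $\mathcal I$ by attaching finitely many cells: a basis of a complement of $\C\cdot1$ in each copy of $X$, and a basis of $N$.

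Let $\mathcal I\to\C$ send both $\sigma_i$ to $1$, and let $B(E)$ be the pushout $\widetilde{\mathcal L}\sqcup_{\mathcal I}\C$. This is a homotopy pushout, since the three dg categories are cofibrant and $\mathcal I\to\widetilde{\mathcal L}$ is a cofibration. The functor $\Perf(\mathcal I)\to\Perf(\C)$ is the quotient by the cones of the $\sigma_i$. By the universal properties of pushouts and quotients, the same is true of $\Perf(\Lambda)\to\Perf(B(E))$.

By construction, $B(E)$ is a finite cell dg algebra with generators in degrees $0$ and $-1$. In $H^0(B(E))$, the elements $a\otimes1-1\otimes a$ of $N$ identify the two copies of $X$. Hence $H^0(B(E))=E$ by \eqref{eq:quadratic}. Finally, $\theta$ preserves $X$, $N$ and the $\sigma_i$, so it acts on the entire construction.
\end{proof}

Combining this with parts (1) and (4) of Theorem \ref{thm:facts}, we get:

\begin{cor}\label{cor:models}
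Let $H$ be $\Kt$ or $\HP$. Then $H(B(E))\simeq H(E)$, and there is an exact sequence
\[
0\to H_1(E)\to H_0(T(E))\to H_0(\C)^{\oplus3}\to H_0(E)\to H_1(T(E))\to0 ,
\]
in which each copy of $H_0(\C)$ maps to $H_0(E)$ by the unit. These sequences are compatible with the Chern character. They are also compatible with $\theta$, which acts trivially on $H_0(\C)^{\oplus3}$.
\end{cor}

\section{Failure of the lattice property}\label{sec:lattice}

\subsection{An algebra with the $K$-theory of a point}

Let $M=\C[u]$ and $\partial=d/du$. The operators
\[
1,\quad u,\quad\partial,\quad u^2,\quad u\partial,\quad\partial^2
\]
span a six-dimensional Lie algebra $\g$ acting on $M$. Let $M'$ be the graded dual of $M$, with the contragredient action. Put $V=M\oplus M'$. The pairing between $M$ and $M'$ defines a $\g$-invariant symplectic form $\omega$ on $V$. Let
\[
A=\C\langle V\rangle/\bigl(vw-wv-\omega(v,w)\ :\ v,w\in V\bigr)
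\]
be the Weyl algebra of $V$. The basis $u^i$ of $M$ and its dual basis exhibit $A$ as the increasing union of the usual Weyl algebras $A_n$. The Lie algebra $\g$ acts on $A$ by derivations.

\begin{defn}
Let $D=A\mathbin{\#}U(\g)$ be the smash product.
\end{defn}

\begin{lem}\label{lem:fg}
The $U(\g)$-modules $V$ and $V\otimes V$ are finitely generated.
\end{lem}

\begin{proof}
The element $\partial\in\g$ sends each vector of the dual basis of $M'$ to a nonzero multiple of the next. We may therefore identify $M'$ with $\C[\eta]$ so that $\partial$ acts as multiplication by $\eta$. Then the element $\partial^2\in\g$ acts as $-\eta^2$, and $u$ lowers the degree by one. In particular, $M$ and $M'$ are cyclic.

On $M\otimes M=\C[u_1,u_2]$, the elements $u$ and $u^2$ of $\g$ act as $u_1+u_2$ and $u_1^2+u_2^2$. These generate the ring of symmetric polynomials, over which $\C[u_1,u_2]$ is finite. The same argument, with $\partial$ and $\partial^2$, applies to $M'\otimes M'$.

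On $M\otimes M'=\C[u,\eta]$, the elements $u$ and $\partial$ act as multiplication by $u$ and by $\eta$, up to terms of lower total degree. By induction on the degree, this module is generated by $1$.
\end{proof}

\begin{thm}\label{thm:D}
The algebra $D$ has the following properties.
\begin{enumerate}
\item It is finitely presented.
\item For every smooth commutative algebra $S$, the map $S\to D\otimes S$ induces equivalences on $K$ and on $\Kt$.
\item $\HH_*(D)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $D_0=\C\langle V\rangle\mathbin{\#}U(\g)$. A homomorphism from $D_0$ to an algebra $E$ is the same as a Lie homomorphism $\g\to E$ together with a $\g$-linear map $V\to E$, where $\g$ acts on $E$ by commutators. Since $U(\g)$ is noetherian, $V$ is a finitely presented $U(\g)$-module. Hence $D_0$ is finitely presented.

The algebra $D$ is the quotient of $D_0$ by the ideal generated by the image of the $\g$-linear map
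\[
V\otimes V\lra D_0,\qquad v\otimes w\longmapsto vw-wv-\omega(v,w).
\]
Two-sided ideals are stable under commutators with $\g$. So this ideal is generated by the images of any set of $U(\g)$-generators of $V\otimes V$. By Lemma \ref{lem:fg}, there is a finite such set.

(2) Filter $D$ by giving $V$ and $\g$ degree one. By the Poincar\'e--Birkhoff--Witt theorem, $\gr D=\Sym(V\oplus\g)$. The assertion for $K$ is Proposition \ref{prop:quillen}. Applying it to $S\otimes S'$ for all smooth $S'$ and using Theorem \ref{thm:facts}(3) gives the assertion for $\Kt$.

(3) The Hochschild homology of $A_n$ is concentrated in degree $2n$ \cite{Sri}. Passing to the colimit gives $\HH_*(A)=0$. The standard filtration of $U(\g)$ induces an exhaustive filtration of $D$ by $A$-sub-bimodules. Its quotients $A\otimes\Sym^j\g$ are direct sums of copies of the bimodule $A$. Therefore
\begin{equation}\label{eq:HAD}
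H_*(A,D)=0 .
\end{equation}

Consider the $D$-bimodule $P=D\otimes_AD$. Since $[\g,A]\subseteq A$, the formula
\[
(a\otimes b)\cdot\xi=a\xi\otimes b-a\otimes\xi b
\]
defines a right action of $\g$ on $P$ by bimodule endomorphisms. The Chevalley--Eilenberg complex
\[
0\to P\otimes\textstyle\bigwedge^6\g\to\cdots\to P\otimes\g\to P\to D\to0
\]
is exact. Indeed, for the filtration induced by that of $U(\g)$, its associated graded complex is the tensor product of $A$ with the Koszul resolution of $\Sym\g$ as a bimodule over itself.

The algebra $D$ is free over $A$ on both sides. Hence $P\otimes^L_{D^e}D\simeq A\otimes^L_{A^e}D$, which vanishes by \eqref{eq:HAD}. The finite resolution above now gives $D\otimes^L_{D^e}D\simeq0$.
\end{proof}

Corollary \ref{cor:models} completes the proof of Theorem \ref{intro:smooth}:

\begin{cor}\label{cor:B}
The dg algebra $B=B(D)$ is connective and of finite type. The unit induces an equivalence $\Kt(\C)\simeq\Kt(B)$, and $\HP_*(B)=0$.
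\end{cor}

\subsection{Finite-dimensional dg algebras}

\begin{thm}\label{thm:proper}
Let $T'=T(D)$ and $T=T(D[z^{\pm1}])$. Both are finite-dimensional dg algebras with cohomology in degrees $0$ and $1$, and both have $\Kt_1=\HP_1=0$. Moreover:
\begin{enumerate}
\item $\Kt_0(T')\cong\Z^2$ and $\HP_0(T')\cong\C^3$.
\item $\Kt_0(T)\cong\Z^3$ and $\HP_0(T)\cong\C^3$, and $\ch_\C$ has rank $2$. Its kernel is spanned by the image of a class in $K_0(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
The cohomology of $T(E)$ is $\operatorname{Ext}^*_\Lambda(L,L)$, which lies in degrees $0$ and $1$. Let $E$ be $D$ or $D[z^{\pm1}]$. By Theorem \ref{thm:D}(3) and (M1), $\HP_*(E)=0$. By Theorem \ref{thm:D}(2), $\Kt(E)$ is the $K$-theory of a point or of $\C^*$, respectively. In both cases $\Kt_0(E)=\Z$, generated by the unit.

Corollary \ref{cor:models} thus gives the vanishing of the odd groups. It also gives a commutative diagram with exact rows
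\[
\begin{array}{ccccccccccc}
0&\to&\Kt_1(E)&\to&\Kt_0(T(E))&\to&\Z^3&\xrightarrow{\ \mathrm{sum}\ }&\Z&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\[2pt]
&&0&\to&\HP_0(T(E))&\xrightarrow{\ \cong\ }&\C^3&\to&0
\end{array}
\]
in which $\Z^3\to\C^3$ is the inclusion. So the image of $\ch_\C$ is the plane of vectors with sum zero, and its kernel is $\Kt_1(E)\otimes\C$.

For $E=D$ we have $\Kt_1(E)=0$, which proves (1). For $E=D[z^{\pm1}]$ we have $\Kt_1(E)=\Z$, generated by the class of the unit $z$. This unit defines an automorphism of the free module in $\Perf(B(E))$, and hence a class in $K_1(B(E))$. The boundary of that class lies in $K_0(T)$, and its image spans the kernel of $\ch_\C$.
\end{proof}

\begin{rem}
Orlov \cite{Orl} proved that a proper dg category with a full exceptional collection embeds in $\Perf(Y)$ for some smooth projective variety $Y$. Applied to $\Perf(\Lambda)$, this gives a perfect complex $\mathcal E$ on such a variety with $\RHom_Y(\mathcal E,\mathcal E)\simeq T$.
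\end{rem}

\begin{rem}
The dg algebra $B(D)$ is not proper, because $D$ is infinite-dimensional. The dg algebras $T$ and $T'$ are not smooth. Otherwise their perfect categories would be admissible in $\Perf(\Lambda)$ and would inherit the lattice property.
\end{rem}

\section{Nonexistence of rational structures}\label{sec:rational}

Fix $d\ge2$ and a primitive $d^{\,\mathrm{th}}$ root of unity $\zeta$. Let $\Gamma$ be a cyclic group of order $d$ with generator $g$. When $\Gamma$ acts on a variety, all generators of $\Gamma$ have the same fixed locus, so their sectors have the same periodic homology. We construct a finitely presented $\Gamma$-algebra in which the $g$-sector differs from all the others.

\subsection{Killing one sector}

Let
\[
R=\C\langle x,y,x',y'\rangle/(xy-\zeta yx+x'y'-\zeta y'x'-1).
\]
Let $g$ act by $\zeta$ on $x,x'$ and by $\zeta^{-1}$ on $y,y'$.

Order words by length and then lexicographically, with $x>y>x'>y'$. The leading word $xy$ of the relator has no overlap with itself. Hence the words not containing $xy$ form a basis of $R$, and $R$ has a bimodule resolution of length two (see \cite{CS}). Both statements also hold for the algebra defined by the quadratic part of the relator, which is therefore $\gr R$ for the filtration by word length.

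Write this quadratic part as $\sum c_{vw}vw$, with $v$ and $w$ running over the four generators. By the resolution, for any bimodule $N$ the group $H_2(R,N)$ is the kernel of
\begin{equation}\label{eq:H2}
N\lra N\otimes\operatorname{span}(x,y,x',y'),\qquad n\longmapsto\sum c_{vw}\,(wn\otimes v+nv\otimes w).
\end{equation}

\begin{lem}\label{lem:R}
Let $\gamma\in\Gamma$, and consider the unit map $\C\simeq C(\C,\gamma)\to C(R,\gamma)$.
\begin{enumerate}
\item If $\gamma=g$, this map is zero on homology.
\item If $\gamma\ne g$, it is, in the derived category of mixed complexes, the inclusion of a direct summand with free complement.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $R\rtimes\Gamma$ we have $[x,yg]+[x',y'g]=g$.

(2) Write $\gamma(x')=\lambda x'$, so that $\lambda\neq\zeta$. Suppose $a\gamma\in R\gamma$ lies in the kernel of \eqref{eq:H2}. Taking the coefficient of $y'$ gives $\lambda ax'=\zeta x'a$. Multiplying a basis word by $x'$ on either side gives a basis word and preserves the order. If $a\ne0$, comparing leading coefficients would give $\lambda=\zeta$. So $H_2(R,R\gamma)=0$, and $C(R,\gamma)$ has homology in degrees $0$ and $1$ only.

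Its even and odd periodic homology are therefore the kernel and cokernel of
\[
\epsilon\colon H_0(R,R\gamma)\to H_1(R,R\gamma).
\]
By Lemma \ref{lem:block}, applied to $R\rtimes\langle\gamma\rangle$, the unit map is an isomorphism on periodic homology. So $\epsilon$ is surjective, and its kernel is a line spanned by the class of the unit.

Lift a complement of this line to a space $Z$ of chains of degree zero. The resulting map
\[
C(\C,\gamma)\oplus\bigl(\C[\epsilon]/(\epsilon^2)\otimes Z\bigr)\lra C(R,\gamma)
\]
is a quasi-isomorphism.
\end{proof}

For an algebra $A$, let $A^{\otimes\Z}$ be the union of the finite tensor products of copies of $A$ indexed by $\Z$. Write $a_n$ for the element $a\in A$ in the $n$th copy. Put $A\wr\Z=A^{\otimes\Z}\rtimes\Z$, where the generator $t$ satisfies $ta_nt^{-1}=a_{n+1}$. Note that $\C\wr\Z=\C[t^{\pm1}]$. The group $\Gamma$ acts diagonally on $R\wr\Z$, fixing $t$.

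\begin{prop}\label{prop:wreath}
We have $\HP^g(R\wr\Z)=0$. For $\gamma\neq g$, the map $\HP^\gamma(\C\wr\Z)\to\HP^\gamma(R\wr\Z)$ is an equivalence.
\end{prop}

\begin{proof}
Enumerate $\Z$, so that $C(R^{\otimes\Z},\gamma)$ is the colimit of the mixed complexes $Y_n=C(R^{\otimes n},\gamma)$. By (M5), the map $Y_n\to Y_{n+1}$ is the tensor product of $Y_n$ with the unit map of Lemma \ref{lem:R}.

If $\gamma=g$, these maps vanish on homology, so the colimit is acyclic. If $\gamma\neq g$, then $Y_{n+1}\simeq Y_n\oplus Z_n$ with $Z_n$ free, and the transition map is the inclusion of the first summand. The colimit is then $Y_0\oplus\bigoplus_nZ_n$, whose second summand is free. So $Y_0\to C(R^{\otimes\Z},\gamma)$ is an equivalence on $\HP$.

Taking $\Gamma$-invariants proves the proposition with $R^{\otimes\Z}$ and $\C$ in place of $R\wr\Z$ and $\C\wr\Z$. Now apply (M3) to $(R\wr\Z)\rtimes\Gamma=(R^{\otimes\Z}\rtimes\Gamma)\rtimes\Z$.
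\end{proof}

\subsection{A Toeplitz extension}

The definition of $R\wr\Z$ involves infinitely many commutation relations. We derive them from finitely many by realizing $R\wr\Z$ as a corner of a larger algebra. Informally, two heads $\alpha$ and $\beta$ act on a tape of copies of $R$, and an isometry $s$ increases the distance between them.

\begin{defn}\label{def:W}
For an algebra $A$, let $W(A)$ be the algebra generated by elements $s,s^*$, an invertible element $t$, and the images of two unital homomorphisms $\alpha,\beta$ from $A$. Writing $p=1-ss^*$, $m=ts$ and $m^*=t^{-1}s^*$, we impose the following relations for all $a,b\in A$:
\begin{enumerate}
\item[(W1)] $s^*s=1$, and $t$ commutes with $s$ and $s^*$;
\item[(W2)] $\alpha(a)$ commutes with $s$ and $s^*$, and $\beta(a)$ commutes with $m$ and $m^*$;
\item[(W3)] $\alpha(a)p=\beta(a)p$;
\item[(W4)] $[\alpha(a),\beta(b)](1-p)=0$.
\end{enumerate}
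\end{defn}

\begin{prop}\label{prop:toeplitz}
If $A$ is finitely presented, so is $W(A)$. There is an extension, natural in $A$,
\[
0\lra M_\infty(A\wr\Z)\lra W(A)\lra Q(A)\lra0,\qquad Q(A)=(A*\C[m^{\pm1}])\otimes(A*\C[s^{\pm1}]),
\]
where $*$ denotes the free product.
\end{prop}

The proof is a direct computation, given in Appendix \ref{app}.

\begin{prop}\label{prop:W}
For $i=0,1$, the space $\HP^\gamma_i(W(R))$ has dimension $2$ if $\gamma=g$, and dimension $1$ otherwise.
\end{prop}

\begin{proof}
Filter $Q(R)\rtimes\Gamma$ by word length in the two copies of $R$, placing $m^{\pm1}$, $s^{\pm1}$ and $\Gamma$ in degree zero. By the normal form for free products, the associated graded algebra is $Q(\gr R)\rtimes\Gamma$.

This algebra has Hochschild dimension at most $4$. Indeed, a free product is free over each factor on both sides, and its bimodule of noncommutative one-forms is the direct sum of the bimodules induced from those of the factors. So each tensor factor of $Q(\gr R)$ has dimension at most $2$. A crossed product by a finite group does not raise the dimension in characteristic zero. Lemma \ref{lem:block} now gives, for every $\gamma$,
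\begin{equation}\label{eq:Q}
\HP^\gamma(Q(R))\simeq\HP^\gamma(Q(\C))\simeq\HP(\C[m^{\pm1},s^{\pm1}]).
\end{equation}
The right-hand side has dimension $2$ in each parity.

Take the crossed product of the extension in Proposition \ref{prop:toeplitz} with $\Gamma$, and apply (M4). The sectors are the eigenspaces of the dual action of $\Hom(\Gamma,\C^*)$, so the six-term sequence splits into sectors. In the $g$-sector the ideal contributes nothing, by Proposition \ref{prop:wreath}. The claim for $\gamma=g$ thus follows from \eqref{eq:Q}.

For $\gamma\ne g$, compare the sequences for $\C$ and for $R$. Proposition \ref{prop:wreath}, equation \eqref{eq:Q} and the five lemma give $\HP^\gamma(W(R))\simeq\HP^\gamma(W(\C))\simeq\HP(W(\C))$. Now
\[
W(\C)=\C\langle s,s^*\rangle/(s^*s-1)\otimes\C[t^{\pm1}].
\]
Filter it by word length in $s$ and $s^*$. The associated graded algebra $\C\langle s,s^*\rangle/(s^*s)\otimes\C[t^{\pm1}]$ has Hochschild dimension at most $3$. Lemma \ref{lem:block} gives $\HP(W(\C))\simeq\HP(\C[t^{\pm1}])$, which has dimension $1$ in each parity.
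\end{proof}

\subsection{An automorphism with non-real trace}

Let $E_\zeta=W(R)\rtimes\Gamma$, a finitely presented algebra. Let $\theta$ be the automorphism of $E_\zeta$ that fixes $W(R)$ pointwise and sends $g$ to $\zeta g$. Choose the models $B_\zeta=B(E_\zeta)$ and $T_\zeta=T(E_\zeta)$ of Proposition \ref{prop:models} $\theta$-equivariantly.

\begin{thm}\label{thm:trace}
The periodic cyclic homology of $B_\zeta$ and of $T_\zeta$ is finite-dimensional. The space $\HP_0(B_\zeta)$ has dimension $d+1$, and $\theta$ acts on it with trace $\zeta$. The space $\HP_0(T_\zeta)$ has dimension $d+3$, and $\theta$ acts on it with trace $2+\zeta$.
\end{thm}

\begin{proof}
The automorphism $\theta$ acts on the $g^j$-sector of $C(E_\zeta)$ by $\zeta^j$. By Proposition \ref{prop:W}, each of $\HP_0(E_\zeta)$ and $\HP_1(E_\zeta)$ has dimension $d+1$, and the trace of $\theta$ on each is
\[
\zeta+\sum_{j=0}^{d-1}\zeta^j=\zeta .
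\]
By Corollary \ref{cor:models}, this proves the assertions about $B_\zeta$.

The class of the unit lies in the identity sector. Since $g\neq1$, the proof of Proposition \ref{prop:W} identifies this sector with $\HP(\C[t^{\pm1}])$, so the class is nonzero. The map $\C^3\to\HP_0(E_\zeta)$ of Corollary \ref{cor:models} therefore has rank one. We obtain $\dim\HP_1(T_\zeta)=d$ and a $\theta$-equivariant exact sequence
\[
0\lra\HP_1(E_\zeta)\lra\HP_0(T_\zeta)\lra\C^2\lra0 ,
\]
in which $\theta$ acts trivially on $\C^2$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:toeplitz}}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:toeplitz}]
By (W1), $p=1-ss^*=1-mm^*$ is an idempotent with $s^*p=ps=0$. By (W1) and (W2), it commutes with $t$, $\alpha(A)$ and $\beta(A)$. It therefore suffices to impose (W2)--(W4) for $a$ and $b$ in a set of generators of $A$. This proves the statement about finite presentation.

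Modulo $p$, the elements $s$ and $m$ are commuting units, and $t=ms^{-1}$. The remaining relations say exactly that $\alpha(A)$ and $m$ commute with $\beta(A)$ and $s$. Hence $W(A)/(p)=Q(A)$.

It remains to identify the ideal $(p)$. For $a\in A$ and $n\in\Z$, put $\bar a_n=t^n\alpha(a)t^{-n}p$. Let $H$ be the algebra with unit $p$ generated by $\alpha(A)p$ and $t^{\pm1}p$. For $n\ge0$ we have $s^n=m^nt^{-n}$ and $(s^*)^n=t^n(m^*)^n$. So (W2) and (W3) give
\begin{equation}\label{eq:slide}
\beta(a)\,s^np=s^n\,\bar a_n,\qquad p\,(s^*)^n\beta(a)=\bar a_n\,(s^*)^n .
\end{equation}
It follows that $J=\sum_{i,j\ge0}s^iH(s^*)^j$ is stable under left and right multiplication by all the generators. Hence $J=(p)$.

For $n\ge1$ we have $(1-p)s^n=s^n$. Thus (W4) and \eqref{eq:slide} give
\[
0=[\alpha(a),\beta(b)]\,s^np=s^n\,[\bar a_0,\bar b_n].
\]
Multiplying by $(s^*)^n$ and conjugating by powers of $t$, we find that $\bar a_i$ and $\bar b_j$ commute whenever $i\ne j$. So $a_n\mapsto\bar a_n$, $t\mapsto tp$ defines a surjective homomorphism $A\wr\Z\to H$, which we write as $h\mapsto\bar h$. Since $p(s^*)^js^kp=\delta_{jk}\,p$, we obtain a surjective homomorphism
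\[
\phi\colon M_\infty(A\wr\Z)\lra J,\qquad h\,e_{ij}\longmapsto s^i\,\bar h\,(s^*)^j .
\]

To see that $\phi$ is injective, let $W(A)$ act on the free right $(A\wr\Z)$-module with basis $e_0,e_1,\dots$ by
\[
s\,e_n=e_{n+1},\qquad s^*e_n=e_{n-1},\qquad t\,e_n=e_n\,t,\qquad\alpha(a)\,e_n=e_n\,a_0,\qquad\beta(a)\,e_n=e_n\,a_n ,
\]
where $e_{-1}=0$. Relation (W1) and the first half of (W2) are clear. The second half of (W2) follows from $ta_n=a_{n+1}t$. The idempotent $p$ acts as the projection onto the summand generated by $e_0$. This gives (W3), and also (W4), because $a_0$ commutes with $b_n$ for $n\ge1$. In this representation $\phi(h\,e_{ij})$ acts as the matrix $h\,e_{ij}$. So $\phi$ is an isomorphism, and it is natural in $A$ by construction.
\end{proof}

\end{document}
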